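\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\dd{\,\mathrm d}
\newcommand\vs{\overline{\varsigma}}
\newcommand\vt{\vartheta}
\newcommand\sfr{s_{\mathrm{frac}}}
\newcommand\Fe{\mathcal F_\eps}
\newcommand\E{\mathcal E}
\newcommand\CC{\mathfrak C}
\newcommand\step[1]{\par\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\begin{center}
{\Large Phase-field modelling of cohesive fracture:\\[1mm]
sharp conditions for the reconstruction of the cohesive law}\\[4mm]
Claude. Autonomous unpublished manuscript\\[4mm]
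\begin{minipage}{0.82\textwidth}
Alessi, Colasanto and Focardi constructed phase-field models whose $\Gamma$-limit has a prescribed cohesive law, for a class of convex softening curves with finite ultimate opening. We remove these restrictions and prove that the reconstruction is unique exactly when the law is $C^1$. We then solve three more rigid versions of the problem. If the degradation function is fixed, and vanishes linearly, a law is attainable if and only if the logarithm of the cohesive stress is integrable on an explicit interval. A model with continuous coefficients can reproduce a law with no error at positive regularization length if and only if the law has no initial linear segment. Finally, under a mild condition at the origin, which cannot be dropped, such a model can be chosen with monotone potential and irreversible damage if and only if the cohesive stress is Lipschitz away from the origin.
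\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

In a cohesive theory of fracture, a crack with opening $s$ costs an energy $g(s)$ and transmits the stress $g'(s)$. Conti, Focardi and Iurlano \cite{CFI} obtained such energies as $\Gamma$-limits of phase-field functionals. More flexible models were proposed in \cite{Wu17,FFL,LCM}, and Alessi, Colasanto and Focardi \cite{ACF1} proved a general $\Gamma$-convergence theorem for them. The limit law is given implicitly by a minimum problem. In applications one therefore has to find coefficients that produce a measured law $g_0$.

Following an idea of Feng, Fan and Li \cite{FFL}, this problem is solved in \cite[Theorems~3.1, 3.2, 3.4, 3.5]{ACF2} by Abel inversion. When $\vs=g_0'(0)$ is finite, $g_0$ is assumed there to be bounded, $C^1$, and strictly concave up to the ultimate opening $\sfr$. In addition,
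\[
R(t):=g_0\big((g_0')^{-1}((\vs^2-t)^{1/2})\big)
\]
must be convex and belong to $W^{1,p}$ for some $p>2$. The convexity of $R$ amounts to that of the softening curve $g_0'$. The integrability condition forces $\sfr=\int_0^{\vs^2}R'(t)(\vs^2-t)^{-1/2}\dd t$ to be finite.\footnote{This also excludes the law $g_0'(s)=(1+ks)^{-2}$ of \cite[Section~3.3.5]{ACF2}, for which $R'(t)=(4k)^{-1}(1-t)^{-3/4}$.} For $\vs=\infty$ both properties are assumed directly. Dugdale's law needs a separate argument, and the exponential law is reached only through a second $\Gamma$-limit. The recent vectorial extension by Colasanto \cite{Col} keeps the same assumptions on $g_0$.

Several further questions are left open by these results. The first is uniqueness. The second concerns the degradation function: when the damage potential is the unknown, \cite{ACF2} prescribes only a product of the two, so the degradation function still varies with $g_0$. Finally, computations are run at a positive regularization length and with irreversible damage. Wu \cite{Wu24a,Wu24b} stressed that the designed law is then observed only if the damaged band does not shrink; see also \cite{ACF3}. To secure this for concave softening curves, he resorted to equations that do not derive from a single energy. It is natural to ask for which laws a single energy suffices.

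\subsection{The phase-field model and its \texorpdfstring{$\Gamma$}{Gamma}-limit}

We use the conventions $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$, and write $|A|$ for Lebesgue measure. A \emph{model} is a pair $(\omega,\vt)$ such that
\begin{itemize}
\item[(Hp 1)] $\omega:[0,1]\to[0,\infty)$ is Borel, $\omega(0)=0$, $\inf_{[\delta,1]}\omega>0$ for every $\delta\in(0,1)$, and $\omega^{1/2}\in L^1((0,1))$;
\item[(Hp 2)] $\vt:[0,1]\to[0,\infty]$ is continuous, finite on $[0,1)$, and vanishes exactly at $0$.
\end{itemize}
We call $\omega$ the damage potential. The critical stress $\vs$ and the degradation function $f$ are
\[
\vs:=\vt^{1/2}(1)\in(0,\infty],\qquad f^2(t):=\frac{\vt(t)}{\omega(1-t)}\quad(t<1),\qquad f(1):=\infty .
\]
A model is \emph{regular} if $\omega$ is continuous and $f$ is non-decreasing near $1$. These are the models of \cite{ACF1}. There $f^2(t)=l(t)/Q(1-t)$, and one may take $l=1\wedge f^2$ and $Q(1-\cdot)=1\wedge f^{-2}$. Let $\varphi$ satisfy
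\begin{itemize}
\item[(Hp 3)] $\varphi:[0,\infty)\to[0,\infty)$ is continuous, bounded, non-decreasing, vanishes exactly at $0$, and $\varphi'(0^+)=1$.
\end{itemize}
For a bounded open interval $\Omega$ set
\[
\Fe(u,v,\Omega):=\int_\Omega\Big(\varphi(\eps f^2(v))|u'|^2+\frac{\omega(1-v)}{4\eps}+\eps|v'|^2\Big)\dd x
\]
if $(u,v)\in H^1(\Omega,\R\times[0,1])$, and $\Fe:=\infty$ elsewhere in $L^1(\Omega,\R^2)$. The cohesive law of the model is
\begin{equation}\label{e:g}
g(s):=\inf\int_0^1\big(\vt(v)|u'|^2+\omega(1-v)|v'|^2\big)^{1/2}\dd x,
\end{equation}
where $(u,v)\in H^1((0,1),\R\times[0,1])$ satisfies $u(0)=0$, $u(1)=s$ and $v(0)=v(1)=1$. Let $h_{\vs}^{**}$ be the convex envelope of $h_{\vs}(\xi):=\inf_{\tau>0}\{\varphi(1/\tau)\xi^2+\vs^2\tau/4\}$, with $h_\infty(\xi):=\varphi(\infty)\xi^2$. Define
\begin{equation}\label{e:F}
F(u,v):=\int_\Omega h_{\vs}^{**}(|u'|)\dd x+\vs|D^cu|(\Omega)+\sum_{J_u}g(|[u]|)
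\end{equation}
if $u\in GBV(\Omega)$ and $v=1$ a.e., and $F:=\infty$ otherwise. The only result on these functionals that we take from the literature is the following.

\begin{theorem}[{\cite[Theorem~1.1]{ACF1}}]\label{t:ACF}
For every regular model and every $\varphi$ satisfying (Hp 3), $\Fe$ $\Gamma$-converges to $F$ in $L^1(\Omega,\R^2)$ as $\eps\to0$.
\end{theorem}

\subsection{Contents of this Paper}

Let $\CC$ be the class of bounded, continuous, concave functions $g_0:[0,\infty)\to[0,\infty)$ that vanish exactly at $0$. For $g_0\in\CC$ we denote by $\sigma$ its right derivative on $(0,\infty)$, and set $\sfr:=|\{\sigma>0\}|\in(0,\infty]$. A model \emph{reproduces} $g_0$ if $g=g_0$.

In Section~\ref{s:analysis} we prove a dual formula for $g$, with no monotonicity or smoothness assumption on $\vt$. It shows that $g$ always belongs to $\CC$. Sections~\ref{s:rec} and \ref{s:eps} contain the main results, which concern an arbitrary $g_0\in\CC$.
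\begin{itemize}
\item One can prescribe either $\omega$ or $\vt$ and reproduce $g_0$. The solution is unique if and only if $g_0\in C^1((0,\infty))$ (Theorems~\ref{t:unique} and \ref{t:fixed}). Prescribing $\vt$ may force a discontinuous potential, so we extend Theorem~\ref{t:ACF} to all models, for the usual choices of $\varphi$ (Theorem~\ref{t:gamma}).
\item A degradation function $f(t)=\gamma t+O(t^2)$ can be prescribed if and only if
\[
\int_0^{\pi/\gamma}\log\sigma(s)\dd s>-\infty .
\]
For finite $\vs$ we also determine when the model can be regular (Theorem~\ref{t:f}).
\item Let $\varphi(t)=t/(1+t)$. A regular model reproducing $g_0$ can give the exact cohesive energy of a bar, for all loads and all small $\eps>0$, if and only if $g_0$ has no initial linear segment (Theorem~\ref{t:exact}).
\item If a regular model with non-decreasing $\omega$ has nested optimal profiles, then $g_0$ has no initial linear segment and $\sigma$ is Lipschitz away from $0$. The converse holds under a condition at the origin met by all power-like laws, and fails without it (Theorem~\ref{t:irr}).
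\end{itemize}
We do not characterize irreversibility for laws that violate this last condition.

Some of our tools are classical in seismology. Formula \eqref{e:g} is a first-arrival time in a layered medium, the function $T$ below is the delay time, and \eqref{e:HW} is the Herglotz--Wiechert formula \cite{AR}. The ambiguity of travel-time inversion was studied in \cite{GM}. For smooth increasing $\vt$, the affine functions in our dual formula appear in \cite[Corollary~2.8]{ACF2}. A similar envelope formula holds for the different model of Bourdin and Maurini \cite{BM}.

\section{Analysis of the surface energy density of a general model}\label{s:analysis}

\subsection{A dual characterization of \texorpdfstring{$g$}{g}}

Fix a model and set
\[
\rho(t):=\int_t^1\omega^{1/2}(1-\tau)\dd\tau,\qquad L:=\rho(0),\qquad a:=\vt^{1/2}\circ\rho^{-1}.
\]
Then $a:[0,L]\to[0,\infty]$ is continuous, finite on $(0,L]$, and vanishes exactly at $L$. We call any function with these properties a \emph{strength function}. Each of them comes from a model: take any $\omega$ with $\rho(0)=L$ and put $\vt=a^2\circ\rho$. For $\lambda\in[0,\infty)$ define
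\[
m(\lambda):=\min\{r:a(r)\le\lambda\},\qquad t_\lambda:=\rho^{-1}(m(\lambda)),\qquad
k_\lambda(t):=\big(\omega(1-t)-\lambda^2f^{-2}(t)\big)_+^{1/2},
\]
\begin{equation}\label{e:T}
T(\lambda):=2\int_0^{m(\lambda)}\Big(1-\frac{\lambda^2}{a^2(r)}\Big)^{1/2}\dd r=2\int_{t_\lambda}^1k_\lambda\dd t,
\qquad \hat g(s):=\inf_{\lambda\ge0}\{\lambda s+T(\lambda)\}.
\end{equation}
The function $m$ is non-increasing and lower semicontinuous, hence right-continuous. By Fatou's lemma the same holds for $T$. Moreover $T(0)=2L$, $T(\infty)=0$, and $T>0$ exactly on $[0,\vs)$. In particular the infimum in \eqref{e:T} is attained for $s>0$.

We shall use the area formula $\int h(\beta)|\beta'|\dd x=\int h(t)\,\#\beta^{-1}(t)\dd t$, valid for locally absolutely continuous $\beta$ and Borel $h\ge0$. We also use Young's inequality in the form
\begin{equation}\label{e:young}
\big(\vt(t)p^2+\omega(1-t)q^2\big)^{1/2}\le\eps f^2(t)p^2+\frac{\omega(1-t)}{4\eps}+\eps q^2 .
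\end{equation}

\begin{lemma}\label{l:cal}
Let $v\in H^1((x_0,x_1),[0,1])$ and $p\in L^1((x_0,x_1))$. Then
\[
\hat g(\|p\|_{L^1})\le\int_{x_0}^{x_1}\big(\vt(v)p^2+\omega(1-v)|v'|^2\big)^{1/2}\dd x+\rho(v(x_0))+\rho(v(x_1)).
\]
\end{lemma}
\begin{proof}
Let $\lambda:=\min\vt^{1/2}(v)$. If $\lambda=\infty$, then either $p=0$ or the integral is infinite. Otherwise $t_\lambda\ge\min v$, and by Cauchy--Schwarz the integrand is at least $\lambda|p|+k_\lambda(v)|v'|$. For $i=0,1$, each level $t\in(t_\lambda,1)$ either exceeds $v(x_i)$ or is attained between $x_i$ and a fixed minimum point of $v$. Since $k_\lambda\le\omega^{1/2}(1-\cdot)$, the area formula gives
\[
\int_{x_0}^{x_1}k_\lambda(v)|v'|\dd x+\rho(v(x_0))+\rho(v(x_1))\ge T(\lambda).\qedhere
\]
\end{proof}

A \emph{profile} is a function $\beta\in H^1_{\rm loc}(\R,[0,1])$ with $\beta(\pm\infty)=1$ and $\beta\not\equiv1$. It is \emph{compact} if $\{\beta<1\}$ is bounded. We set
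\[
S(\beta):=\int_\R f^{-2}(\beta)\dd x\in(0,\infty],\quad
D(\beta):=\int_\R\Big(\frac{\omega(1-\beta)}4+|\beta'|^2\Big)\dd x,\quad
\E_s(\beta):=\frac{s^2}{S(\beta)}+D(\beta).
\]
Our competitors are built as follows. Let $t_0\in[0,1)$, $d\ge0$, and let $k>0$ be a Borel function with $k,1/k\in L^1((t_0,1))$. We denote by $\beta[t_0,k,d]$ the even function that equals $t_0$ on $[0,d/2]$, continues as the inverse of $t\mapsto d/2+\int_{t_0}^t2/k$, and then equals $1$. This inverse is absolutely continuous with derivative $k(\beta)/2$. Hence $\beta=\beta[t_0,k,d]$ is a compact profile, and for Borel $h\ge0$
\begin{equation}\label{e:block}
\int_{\{\beta<1\}}h(\beta)\dd x=d\,h(t_0)+4\int_{t_0}^1\frac hk\dd t,\qquad \int_\R|\beta'|^2\dd x=\int_{t_0}^1k\dd t .
\end{equation}

\begin{theorem}\label{t:dual}
For every model and every $s>0$,
\[
g(s)=\min_{\lambda\ge0}\{\lambda s+T(\lambda)\}=\inf_\beta\E_s(\beta),
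\]
and the infimum can be restricted to compact profiles. Moreover $g\in\CC$, $g'(0^+)=\vs$ and $g(\infty)=2L$.
\end{theorem}
\begin{proof}
\step{Step 1. Lower bounds.}
Lemma~\ref{l:cal} gives $\hat g\le g$. For a compact profile $\beta$ let $S_j:=\int(f^{-2}(\beta)\wedge j)\dd x$ and $p_j:=s(f^{-2}(\beta)\wedge j)/S_j$. The function $p_j$ is bounded, vanishes on $\{\beta=1\}$, and
\begin{equation}\label{e:pj}
\int_\R p_j\dd x=s,\qquad\int_\R f^2(\beta)p_j^2\dd x\le\frac{s^2}{S_j}\to\frac{s^2}{S(\beta)} .
\end{equation}
Test \eqref{e:g} with a primitive of $p_j$ and with $\beta$, both rescaled to $(0,1)$. By \eqref{e:young} with $\eps=1$ we get $g(s)\le\E_s(\beta)$.

For an arbitrary profile let $\lambda:=\min\{\vt^{1/2}(t):t\ge\min\beta\}$. Then $t_\lambda\ge\min\beta$ and $\omega(1-\beta)=\lambda^2f^{-2}(\beta)+k_\lambda^2(\beta)$. Therefore
\begin{equation}\label{e:chain}
\begin{split}
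\E_s(\beta)&=\frac{s^2}{S(\beta)}+\frac{\lambda^2S(\beta)}4+\int_\R\Big(\frac{k_\lambda^2(\beta)}4+|\beta'|^2\Big)\dd x\\
&\ge\lambda s+\int_\R k_\lambda(\beta)|\beta'|\dd x\ge\lambda s+T(\lambda)\ge\hat g(s).
\end{split}
\end{equation}

\step{Step 2. Upper bound.}
It remains to find compact profiles with energy close to $\hat g(s)$. Let $\eta>0$ and let $\lambda$ be a minimizer in \eqref{e:T}. Suppose first that $0<\lambda<\vs$, so that $t_\lambda\in(0,1)$ and $k_\lambda(t_\lambda)=0$. For $\lambda'>\lambda$ minimality gives
\[
s\ge\frac{T(\lambda)-T(\lambda')}{\lambda'-\lambda}\ge2\int_{t_{\lambda'}}^1\frac{k_\lambda-k_{\lambda'}}{\lambda'-\lambda}\dd t .
\]
As $\lambda'\downarrow\lambda$ we have $t_{\lambda'}\downarrow t_\lambda$, and Fatou's lemma yields $s\ge2\lambda\int_{t_\lambda}^1(f^2k_\lambda)^{-1}\dd t$. By \eqref{e:block} we can thus choose $d\ge0$ such that $\beta:=\beta[t_\lambda,k_\lambda+\eta,d]$ has $S(\beta)=2s/\lambda$. The first line of \eqref{e:chain} gives
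\[
\E_s(\beta)=\lambda s+\int_{t_\lambda}^1\Big(\frac{k_\lambda^2}{k_\lambda+\eta}+k_\lambda+\eta\Big)\dd t\le\hat g(s)+\eta .
\]
In the remaining cases $\hat g(s)$ equals $2L$ or $\vs s$. For $t_0\in(0,1)$ and $d:=2sf(t_0)\omega^{-1/2}(1-t_0)$, formula \eqref{e:block} gives
\[
\E_s(\beta[t_0,k_0+\eta,d])\le\vt^{1/2}(t_0)s+2\rho(t_0)+\eta ,
\]
and we let $t_0\to0$ or $t_0\to1$, respectively.

\step{Step 3. Properties of $g$.}
By the formula just proved, $g$ is concave, $g(s)\le\vs s\wedge2L$, and $g(0^+)=T(\infty)=0=g(0)$. Since $T$ is non-increasing, $g(s)\ge\lambda s\wedge T(\lambda)>0$ for every $\lambda\in(0,\vs)$. This gives $g'(0^+)=\vs$ and $g(\infty)=T(0^+)=2L$.
\end{proof}

\subsection{Properties of optimal profiles}

A profile is \emph{optimal} for $s$ if $\E_s(\beta)=g(s)$. The first identity below is derived formally in \cite[(3.6)]{Wu24b}.

\begin{lemma}\label{l:opt}
Let $g$ be differentiable at $s>0$, let $\lambda:=g'(s)$, and let $\beta$ be optimal for $s$. Then $\lambda<\vs$ and
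\[
\int_\R\omega(1-\beta)\dd x=2g(s),\qquad
|\{t\le\beta<t'\}|=4\int_t^{t'}\frac{\dd\tau}{k_\lambda}\quad\text{for }t_\lambda<t<t'<1 .
\]
\end{lemma}
\begin{proof}
Equality holds throughout \eqref{e:chain}. The number $\lambda$ used there is then a supergradient of $g$ at $s$, so it equals $g'(s)$. Since $0<\int|\beta'|^2\dd x\le T(\lambda)$, we have $\lambda<\vs$. Equality also forces $|\beta'|=k_\lambda(\beta)/2$ a.e., and $\#\beta^{-1}(t)=2$ for a.e.\ $t\in(t_\lambda,1)$, where $k_\lambda>0$. The second identity now follows from the area formula. For the first, note that $z=1$ minimizes
\[
\E_s(\beta(\cdot/z))=\frac1z\Big(\frac{s^2}{S(\beta)}+\int_\R|\beta'|^2\dd x\Big)+\frac z4\int_\R\omega(1-\beta)\dd x ,
\]
so the two summands are equal at $z=1$.
\end{proof}

\section{Reconstructing an arbitrary cohesive law}\label{s:rec}

From now on $g_0\in\CC$ is fixed, $\vs:=\sigma(0^+)$ and $L:=g_0(\infty)/2$. By Theorem~\ref{t:dual}, these agree with the constants $\vs$ and $L$ of any model that reproduces $g_0$. Set
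\[
T_0(\lambda):=\sup_{s\ge0}\{g_0(s)-\lambda s\}=\int_0^\infty(\sigma(y)-\lambda)_+\dd y .
\]
The function $T_0$ is continuous, and for $\lambda=\sigma(s)$ the supremum is attained at $s$. Since $g$ depends only on $a$, we also say that a strength function reproduces $g_0$.

\begin{lemma}\label{l:fibre}
A strength function reproduces $g_0$ if and only if $T\ge T_0$ and $T(\sigma(s))=T_0(\sigma(s))$ at every differentiability point $s>0$ of $g_0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:dual}, $g\ge g_0$ is equivalent to $T\ge T_0$. If $g=g_0$, a minimizer $\lambda$ in \eqref{e:T} is a supergradient of $g_0$ at $s$. At a differentiability point it equals $\sigma(s)$, and the equality follows. Conversely, the equality gives $g\le g_0$ on a dense set.
\end{proof}

\subsection{Existence and uniqueness of the strength function}

Let $\kappa_c(b):=\frac c\pi(c^2-b^2)^{-1/2}$ for $0\le b<c$, and $\kappa_c(b):=0$ for $b\ge c$. For $0\le\lambda<c$ and Borel $h\ge0$, the substitution $b=B_\theta(\lambda,c):=(\lambda^2\cos^2\theta+c^2\sin^2\theta)^{1/2}$ gives
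\begin{equation}\label{e:sub}
\int_\lambda^\infty\frac{b\,h(b)}{(b^2-\lambda^2)^{1/2}}\,\kappa_c(b)\dd b=\frac c\pi\int_0^{\pi/2}h(B_\theta(\lambda,c))\dd\theta .
\end{equation}
Since $\int_0^{\pi/2}B_\theta^{-2}(\lambda,c)\dd\theta=\pi/(2\lambda c)$, the choice $h(b)=1-\lambda^2/b^2$ yields
\begin{equation}\label{e:kernel}
2\int_\lambda^\infty\Big(1-\frac{\lambda^2}{b^2}\Big)^{1/2}\kappa_c(b)\dd b=(c-\lambda)_+\qquad(c,\lambda\ge0).
\end{equation}
Define
\begin{equation}\label{e:mu}
\mu(b):=\int_0^\infty\kappa_{\sigma(y)}(b)\dd y\ \ge\ \frac{|\{\sigma>b\}|}\pi,\qquad P(b):=\int_b^{\vs}\mu .
\end{equation}
By \eqref{e:kernel} with $\lambda=0$ we have $P(0)=L$. Thus $P$ is a decreasing homeomorphism from $[0,\vs]$ onto $[0,L]$, and $a_0:=P^{-1}$ is a strength function.

\begin{theorem}\label{t:unique}
The strength function $a_0$ reproduces $g_0$. If $g_0\in C^1((0,\infty))$, no other strength function does. Otherwise infinitely many strictly decreasing ones do.
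\end{theorem}
\begin{proof}
\step{Step 1. Existence.}
Substitute $r=P(b)$ in \eqref{e:T}. By \eqref{e:kernel} we get $T=T_0$, and Lemma~\ref{l:fibre} applies.

\step{Step 2. Uniqueness.}
Let $g_0$ be $C^1$ and let $a$ reproduce it. Then $\sigma$ takes every value in $(0,\vs)$, so $T=T_0$ there by Lemma~\ref{l:fibre}. Both functions vanish for $\lambda\ge\vs$. Hence $T=T_0$ is continuous on $(0,\infty)$.

Suppose that $a(r_1)<a(r_2)$ for some $r_1<r_2$, and let $\lambda:=\min_{[0,r_2]}a>0$. Then $m(\lambda)<r_2$, whereas $m(\lambda')>r_2$ for every $\lambda'<\lambda$. Since $a>\lambda$ near $r_2$, we obtain the contradiction
\[
T(\lambda^-)\ge2\int_0^{r_2}(1-\lambda^2/a^2)^{1/2}\dd r>T(\lambda).
\]
So $a$ is non-increasing and $T_0(\lambda)=2\int_0^L(1-\lambda^2/a^2)_+^{1/2}\dd r$. Fubini's theorem and the substitution $\lambda=B_\theta(b,a(r))$ give, for $b>0$,
\[
\int_b^\infty\frac{T_0(\lambda)}{\lambda(\lambda^2-b^2)^{1/2}}\dd\lambda=\pi\int_0^L\Big(\frac1b-\frac1{a(r)}\Big)_+\dd r .
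\]
The left derivative of the right-hand side with respect to $1/b$ is $\pi|\{a>b\}|$. Thus $T_0$ determines the distribution function of $a$, and hence $a$ itself.

\step{Step 3. Non-uniqueness.}
Let $\lambda_1:=\sigma(s_0)<\sigma(s_0^-)=:\lambda_2$ for some $s_0>0$. Take $\chi\in C_c^\infty((\lambda_1,\lambda_2))$ with $\chi\ge0$ and $\lambda_2\|\chi''\|_\infty\le s_0/2$, and set
\[
\mu_\chi(b):=\mu(b)+\int_{\lambda_1}^{\lambda_2}\chi''(c)\kappa_c(b)\dd c .
\]
The added term vanishes for $b\ge\lambda_2$. For $b<\lambda_2$ its modulus is at most $s_0/(2\pi)\le\mu(b)/2$. Hence $\mu_\chi\ge\mu/2$, and we can define a strictly decreasing strength function from $\mu_\chi$ as in \eqref{e:mu}. By \eqref{e:kernel} it has $T=T_0+\chi$. Since $\sigma$ omits $(\lambda_1,\lambda_2)$, it reproduces $g_0$ by Lemma~\ref{l:fibre}.
\end{proof}

\subsection{Prescribing \texorpdfstring{$\omega$ or $\vt$}{omega or theta}}

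The next statement treats the linear and the superlinear case together.

\begin{theorem}\label{t:fixed}
Let $g_0\in\CC$.
\begin{itemize}
\item[(i)] Let $\omega$ satisfy (Hp 1) and $2\int_0^1\omega^{1/2}=g_0(\infty)$. Then the model with $\vt:=a_0^2\circ\rho$ reproduces $g_0$. It is regular if $\omega$ is continuous, and non-decreasing near $0$.
\item[(ii)] Let $\vt$ satisfy (Hp 2) and $\vt(1)=\vs^2$, and let $\vt^{1/2}\in C^1([0,1))$ have positive derivative on $[0,1)$. Then there is a model $(\omega,\vt)$ that reproduces $g_0$, given a.e.\ by
\begin{equation}\label{e:omega}
\omega^{1/2}(1-t)=(\vt^{1/2})'(t)\,\mu(\vt^{1/2}(t)).
\end{equation}
\end{itemize}
In both cases the unknown coefficient is unique, up to null sets, if and only if $g_0\in C^1((0,\infty))$.
\end{theorem}
\begin{proof}
In (i) the strength function is $a_0$. As $\vt$ is increasing, $f$ is increasing wherever $\omega(1-\cdot)$ is non-increasing.

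In (ii) put $\omega(0):=0$, and $\omega(1-t):=1$ on the null set where \eqref{e:omega} is infinite. A change of variables gives $\rho=P\circ\vt^{1/2}$. Together with the lower bound in \eqref{e:mu}, this proves (Hp 1) and $a=a_0$.

In each case the identity $\vt^{1/2}=a\circ\rho$ shows that $a=a_0$ determines the unknown coefficient. Both constructions also work with $\mu_\chi$ in place of $\mu$. The last assertion thus follows from Theorem~\ref{t:unique}.
\end{proof}

For the laws considered in \cite{ACF2} these formulas give back the coefficients found there. The condition $(\vt^{1/2})'(0)>0$ is needed there as well, in order to have $\omega(1)>0$. In general \eqref{e:omega} is not continuous, and Theorem~\ref{t:ACF} does not apply. The next result closes this gap for the functions $\varphi(t)=1\wedge t$ of \cite{CFI} and $\varphi(t)=t/(1+t)$ of \cite{Wu17,FFL}. Its proof uses the energy of an elastic bar of length $\ell$ and elongation $U\ge0$ with one cohesive crack:
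\begin{equation}\label{e:E}
E(\ell,U):=\min_{s\ge0}\Big\{\frac{(U-s)^2}\ell+g(s)\Big\}.
\end{equation}
This is continuous in $U$, and the minimizers lie in $[0,U]$.

\begin{theorem}\label{t:gamma}
Let $\varphi$ satisfy (Hp 3) and $\frac t{1+t}\le\varphi(t)\le1\wedge t$. Then, for every model, $\Fe$ $\Gamma$-converges in $L^1(\Omega,\R^2)$ to the functional $F$ in \eqref{e:F}.
\end{theorem}
\begin{proof}
For $u$ piecewise affine with finitely many pieces, and possibly discontinuous, let $\mathscr F(u):=\int_\Omega|u'|^2\dd x+\sum_{J_u}g(|[u]|)$. Set $\mathscr F:=\infty$ otherwise, and let $\overline{\mathscr F}$ be the $L^1$ lower semicontinuous envelope of $\mathscr F$.

\step{Step 1. An estimate on intervals.}
Let $(u,v)\in H^1((x_0,x_1),\R\times[0,1])$ and $p:=u'/(1+\eps f^2(v))$. Then $\varphi(\eps f^2(v))|u'|^2\ge|u'-p|^2+\eps f^2(v)p^2$. Apply Jensen's inequality to the first term, and \eqref{e:young} and Lemma~\ref{l:cal} to the rest of the energy. Testing \eqref{e:E} with $s=|\int p\dd x|$, we get
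\begin{equation}\label{e:bar}
E\big(x_1-x_0,|u(x_1)-u(x_0)|\big)\le\Fe(u,v,(x_0,x_1))+\rho(v(x_0))+\rho(v(x_1)).
\end{equation}

\step{Step 2. Lower bound.}
Let $(u_\eps,v_\eps)\to(u,v)$ in $L^1$ and a.e.\ along a sequence on which the energies converge to $\Lambda<\infty$. Then $v=1$ a.e., by (Hp 1). For small $\delta>0$ and a.e.\ $\xi\in(0,\delta)$, we have $(u_\eps,v_\eps)\to(u,1)$ at all the nodes $x_i\in(\xi+\delta\mathbb Z)\cap\Omega$. Summing \eqref{e:bar} and letting $\eps\to0$ gives
\[
\sum_iE\big(\delta,|u(x_{i+1})-u(x_i)|\big)\le\Lambda .
\]
Let $u_{\delta,\xi}$ join consecutive nodal values monotonically, with constant slope and one jump of optimal size at the midpoint. Extend it by constants on the two end intervals. Then $\mathscr F(u_{\delta,\xi})\le\Lambda$. Moreover $|u_{\delta,\xi}(x)-u(x)|\le\sum_{|x_i-x|\le\delta}|u(x_i)-u(x)|$, so that
\[
\frac1\delta\int_0^\delta\|u_{\delta,\xi}-u\|_{L^1}\dd\xi\le\frac1\delta\iint_{\{x,z\in\Omega,\ |x-z|\le\delta\}}|u(z)-u(x)|\dd z\dd x\to0\quad\text{as }\delta\to0 .
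\]
Hence $\overline{\mathscr F}(u)\le\Lambda$.

\step{Step 3. Upper bound.}
Let $u$ be piecewise affine with jumps $s_i$ at the points $x_i$, and let $\eta>0$. By Theorem~\ref{t:dual} and \eqref{e:pj} there are compact profiles $\beta_i$ and bounded functions $p_i$, vanishing on $\{\beta_i=1\}$, such that
\[
\int_\R p_i\dd x=s_i,\qquad\int_\R f^2(\beta_i)p_i^2\dd x+D(\beta_i)\le g(|s_i|)+\eta .
\]
On $x_i+\eps\{\beta_i<1\}$ set $v_\eps:=\beta_i((\cdot-x_i)/\eps)$ and $u_\eps':=\eps^{-1}p_i((\cdot-x_i)/\eps)$. Elsewhere set $v_\eps:=1$ and $u_\eps':=u'$, and let $u_\eps=u$ at the left end of $\Omega$. Then $(u_\eps,v_\eps)\to(u,1)$ in $L^1$. Since $\varphi(t)\le1\wedge t$, the energies are at most $\mathscr F(u)+\eta\,\#J_u$. The $\Gamma$-upper limit is lower semicontinuous, so for $v=1$ it does not exceed $\overline{\mathscr F}$.

\step{Step 4. Identification.}
We have shown that the $\Gamma$-limit exists and depends on the model only through $g$. By Theorems~\ref{t:dual} and \ref{t:fixed}(i) there is a regular model with the same $g$, and hence the same $\vs$. For that model the limit is $F$, by Theorem~\ref{t:ACF}.
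\end{proof}

\subsection{Prescribing the degradation function}

We now fix the whole elastic term of $\Fe$ and vary only the damage potential. Assume that
\begin{itemize}
\item[(Hp 4)] $f_0\in C^0([0,1))$ is positive on $(0,1)$ and non-decreasing near $1$, $f_0(1^-)=\infty$, and $f_0(t)=\gamma t+O(t^2)$ as $t\to0$, with $\gamma>0$.
\end{itemize}
The function $f_0(t)=\gamma t/(1-t)$ of \cite{CFI} is an example.

\begin{theorem}\label{t:f}
Assume (Hp 4), let $s_*:=\pi/\gamma$, and let $g_0\in\CC$.
\begin{itemize}
\item[(i)] A model with $f=f_0$ that reproduces $g_0$ exists if and only if
\begin{equation}\label{e:log}
\int_0^{s_*}\log\sigma(s)\dd s>-\infty .
\end{equation}
\item[(ii)] Let $\vs<\infty$. A regular such model exists if and only if \eqref{e:log} holds and either $\sfr=s_*$ or $\sigma(\sfr^-)>0$.
\end{itemize}
\end{theorem}

Condition \eqref{e:log} holds if $\sfr>s_*$ and fails if $\sfr<s_*$. A relation between $\sfr$ and $f'(0)$ was known for smooth models under monotonicity assumptions; see \cite{BI} and \cite[Proposition~2.10]{ACF2}.\footnote{The formula in \cite[Proposition~2.10(ii)]{ACF2} has an extra factor $1/2$. The value $\pi/\gamma$ agrees with the linear softening example of that paper.}

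\begin{proof}
Let $J(t):=\int_t^11/f_0$. By (Hp 4),
\begin{equation}\label{e:J}
\pi J(t)+s_*\log t\quad\text{has a finite limit as }t\to0 .
\end{equation}

\step{Step 1. Construction of models.}
Let $a$ be a strength function with $\int_0^L1/a=\infty$. Define a decreasing homeomorphism $\rho:[0,1]\to[0,L]$ by
\begin{equation}\label{e:conf}
\int_0^{\rho(t)}\frac{\dd r}{a(r)}=J(t).
\end{equation}
Set $\vt:=a^2\circ\rho$, $\omega(0):=0$, and $\omega(1-t):=\vt(t)/f_0^2(t)$ for $t\in(0,1)$. Then $\rho'=-\omega^{1/2}(1-\cdot)$ on $(0,1)$. If $\liminf_{t\to0}\vt^{1/2}(t)/t>0$, any positive value of $\omega(1)$ therefore gives a model with $f=f_0$ and strength function $a$. If this ratio has a limit in $(0,\infty)$ and $a(0)<\infty$, we can choose $\omega(1)$ so that the model is regular.

\step{Step 2. Sufficiency.}
Assume \eqref{e:log} and take $a=a_0$. For $0<b<\vs$, writing $\sigma_b:=\sigma\vee b$, we have
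\begin{equation}\label{e:HW}
H(b):=\int_0^{P(b)}\frac{\dd r}{a_0}=\int_b^{\vs}\frac{\mu(z)}z\dd z=\frac1\pi\int_0^{\sfr}\arccosh\frac{\sigma_b}b\dd y .
\end{equation}
In particular $H(0^+)=\infty$, and
\[
\pi H(b)+s_*\log b\ge\int_0^{s_*}\log\big(\sigma_b+(\sigma_b^2-b^2)^{1/2}\big)\dd y ,
\]
with equality if $\sfr=s_*$. For $b\le1$ the integrand lies between $\log\sigma$ and $\log(2(\sigma\vee1))$. As $b\to0$ the right-hand side thus tends to the finite number $\int_0^{s_*}\log(2\sigma)\dd y$. With $b=\vt^{1/2}(t)$, equation \eqref{e:conf} reads $H(b)=J(t)$, whence
\[
s_*\log(b/t)=\big(\pi H(b)+s_*\log b\big)-\big(\pi J(t)+s_*\log t\big).
\]
By \eqref{e:J} this is bounded below as $t\to0$, and it converges if $\sfr=s_*$. Step 1 gives sufficiency in (i), and in (ii) when $\sfr=s_*$.

Now let $\sfr>s_*$ and $\lambda_1:=\sigma(\sfr^-)>0$. By \eqref{e:mu} we have $\mu\ge1/\gamma$ on $(0,\lambda_1)$, so $a_0(r)\le\gamma(L-r)$ near $L$. Take
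\[
a(r):=a_0(r)\vee\big(\lambda_1\wedge\gamma(L-r)\big).
\]
Then $T\ge T_0$, with equality at $0$ and on $[\lambda_1,\infty)$. Since $\sigma$ omits $(0,\lambda_1)$, Lemma~\ref{l:fibre} shows that $a$ reproduces $g_0$. Near $L$ we have $a(r)=\gamma(L-r)$. By \eqref{e:conf}, $\pi J(t)+s_*\log\vt^{1/2}(t)$ is then constant for small $t$. By \eqref{e:J} and Step 1, the model is regular.

\step{Step 3. Necessity of \eqref{e:log}.}
Consider any model with $f=f_0$ that reproduces $g_0$. We may assume $\sfr\le s_*$. The function $\psi(x):=1-(1-x^2)_+^{1/2}$ satisfies $\psi(x)\le x^2$ and $\int_0^\infty\psi(x)x^{-2}\dd x=\pi/2$. By \eqref{e:T} and Lemma~\ref{l:fibre},
\[
2\int_0^L\psi(\lambda/a)\dd r\le2L-T(\lambda)\le2L-T_0(\lambda)=\int_0^{s_*}(\sigma\wedge\lambda)\dd y .
\]
Multiplying by $\lambda^{-2}$ and integrating over $(\delta,\infty)$ gives
\[
\int_0^L\Big(\pi-\frac{2\delta}a\Big)_+\frac{\dd r}a\le s_*+s_*\log\frac1\delta+\int_0^{s_*}\log(\sigma\vee\delta)\dd y .
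\]
On the left substitute $r=\rho(t)$, so that $|\mathrm dr|/a=\mathrm dt/f_0$. By (Hp 1) and (Hp 4) there is $c_1>0$ with $\vt^{1/2}(t)\ge c_1t$ on $(0,1/2)$. The left-hand side is therefore at least
\[
\int_\delta^{1/2}\Big(\pi-\frac{2\delta}{c_1t}\Big)\frac{\dd t}{f_0(t)}=s_*\log\frac1\delta+O(1).
\]
So $\int_0^{s_*}\log(\sigma\vee\delta)\dd y$ stays bounded below as $\delta\to0$, and \eqref{e:log} follows by monotone convergence.

\step{Step 4. Necessity in (ii).}
Let the model be regular and $\sigma(\sfr^-)=0$. We must show that $\sfr\le s_*$. Since $\omega$ is continuous and positive at $1$, we have $a(r)/(L-r)\to\gamma$ as $r\to L$. Given $\gamma'\in(0,\gamma)$, there is thus $c_2>0$ with $a\ge\tilde a:=c_2\wedge\gamma'(L-r)$. As $T$ is monotone in $a$, and $\tilde a$ is non-increasing,
\[
2L-T(\lambda)\le2\int_0^L\psi(\lambda/\tilde a)\dd r\le\frac{2L\lambda^2}{c_2^2}+\frac{\pi\lambda}{\gamma'} .
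\]
By Lemma~\ref{l:fibre} there are positive $\lambda_j\to0$ with $T(\lambda_j)=T_0(\lambda_j)$. Hence
\[
\sfr=\lim_j\int_0^\infty\Big(1\wedge\frac\sigma{\lambda_j}\Big)\dd y=\lim_j\frac{2L-T(\lambda_j)}{\lambda_j}\le\frac\pi{\gamma'},
\]
and we let $\gamma'\to\gamma$.
\end{proof}

\section{Reconstructing the cohesive law at positive regularization length}\label{s:eps}

In this section $\varphi(t)=t/(1+t)$. For $U\ge0$ set
\[
E_\eps(\ell,U):=\inf\{\Fe(u,v,(0,\ell)):u(0)=0,\ u(\ell)=U,\ v(0)=v(\ell)=1\}.
\]
By \eqref{e:bar} we always have $E_\eps\ge E$. We call a model
\begin{itemize}
\item \emph{exact} if there is $W_*<\infty$ such that $E_\eps(\ell,U)=E(\ell,U)$ for all $U\ge0$ whenever $\ell\ge W_*\eps$;
\item \emph{irreversible} if each $s>0$ has an optimal profile $\beta_s$, with $\beta_{s'}\le\beta_s$ for $s<s'$.
\end{itemize}
Let $v\not\equiv1$ be admissible, and let $\beta(x):=v(\eps x)$, extended by $1$. Since $1/\varphi(\eps f^2)=1+(\eps f^2)^{-1}$, Cauchy--Schwarz and a truncation as in \eqref{e:pj} give
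\begin{equation}\label{e:red}
\inf_u\Fe(u,v,(0,\ell))=\frac{U^2}{\ell+S(\beta)}+D(\beta)=\min_{s\ge0}\Big\{\frac{(U-s)^2}\ell+\E_s(\beta)\Big\}.
\end{equation}
For $v\equiv1$ the infimum is $U^2/\ell$. Exactness therefore holds as soon as every $s>0$ has an optimal profile and these profiles have uniformly bounded width.

\subsection{Exact models}

To control the width we prescribe $\omega$ as a function of $\vt$.

\begin{proposition}\label{p:w}
Let $w:[0,\vs]\to(0,\infty]$ be continuous, non-decreasing and finite on $[0,\vs)$, with $I:=\int_0^\infty\sigma\,w(\sigma)\dd y<\infty$. After multiplying $w$ by a constant, there is a model with strength function $a_0$ and
\[
\omega(1-t)=1/w(\vt^{1/2}(t))\qquad(t<1).
\]
Its potential is non-decreasing, and it is regular if $w(\vs)=\infty$. Every $s>0$ with $\sigma(s)<\vs$ has an even optimal profile $\beta_s$, for which $\{\beta_s<1\}$ is an interval of length
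\begin{equation}\label{e:W}
W(s)=\frac4\pi\int_0^s\sigma(y)\int_0^{\pi/2}w\big(B_\theta(\sigma(s),\sigma(y))\big)\dd\theta\dd y\le2I .
\end{equation}
If $s<s'$ and $W(s)\le W(s')$, then $\beta_{s'}\le\beta_s$.
\end{proposition}
\begin{proof}
By \eqref{e:sub} with $\lambda=0$ we have $\int_0^Lw(a_0)\dd r=\int_0^{\vs}w\mu\dd b\le I/2$. We can thus normalize $w$ so that $\int_0^Lw^{1/2}(a_0)\dd r=1$. Let $\rho$ be the inverse of $r\mapsto1-\int_0^rw^{1/2}(a_0)$, let $\vt:=a_0^2\circ\rho$, and define $\omega$ as in the statement, with $\omega(0):=0$. Then $\rho'=-\omega^{1/2}(1-\cdot)$, and the assertions on the model follow.

Let $\lambda:=\sigma(s)<\vs$ and $s_1:=|\{\sigma>\lambda\}|\le s$. Under the substitution $b=\vt^{1/2}(t)$,
\[
f^2=b^2w(b),\qquad\frac{\mathrm dt}{k_\lambda}=\frac{b\,w(b)\mu(b)}{(b^2-\lambda^2)^{1/2}}\dd b .
\]
Using \eqref{e:sub} with $h=w$ and with $h(b)=b^{-2}$, we find
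\[
4\int_{t_\lambda}^1\frac{\dd t}{k_\lambda}=\frac4\pi\int_0^{s_1}\sigma\int_0^{\pi/2}w(B_\theta(\lambda,\sigma))\dd\theta\dd y\le2I,\qquad
4\int_{t_\lambda}^1\frac{\dd t}{f^2k_\lambda}=\frac{2s_1}\lambda .
\]
Set $\beta_s:=\beta[t_\lambda,k_\lambda,d]$ with $d:=2\lambda w(\lambda)(s-s_1)$. By \eqref{e:block} we have $S(\beta_s)=2s/\lambda$, which is infinite if $\lambda=0$. The first line of \eqref{e:chain} then gives $\E_s(\beta_s)=\lambda s+T_0(\lambda)=g_0(s)$. Since $\sigma=\lambda$ on $(s_1,s)$, the length $d$ is the contribution of that interval to \eqref{e:W}. The bound in \eqref{e:W} follows from $B_\theta(\sigma(s),\sigma(y))\le\sigma(y)$.

Finally, $\{\beta_s<t\}$ is empty for $t\le t_\lambda$, and otherwise it is a centred interval of length $W(s)-4\int_t^11/k_\lambda$. As $s$ increases, $t_\lambda$ does not increase and $k_\lambda$ does not decrease. This proves the last assertion.
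\end{proof}

\begin{theorem}\label{t:exact}
A law $g_0\in\CC$ is reproduced by an exact regular model if and only if $\sigma(s)<\vs$ for all $s>0$. Without regularity there is no restriction: the model with $\omega=L^2$ on $(0,1]$ and $\vt(t)=a_0^2(L(1-t))$ is exact for every $g_0\in\CC$.
\end{theorem}
\begin{proof}
\step{Step 1. Sufficiency.}
If $\sigma<\vs$, there are $b_j\uparrow\vs$, strictly increasing, with $\int_{\{\sigma>b_j\}}\sigma\dd y\le2^{-j}$. Let $w_j$ be continuous and non-decreasing, equal to $0$ on $[0,b_j]$ and to $1$ on $[b_{j+1},\vs]$. Then $w:=1+\sum_jw_j$ has $w(\vs)=\infty$ and $I<\infty$. By Proposition~\ref{p:w} and \eqref{e:red}, the resulting model is regular and exact, with $W_*=2I$.

\step{Step 2. The constant potential.}
This is the case $w\equiv L^{-2}$, for which $2I=4/L$. Only the openings $s$ with $\sigma(s)=\vs$ remain to be considered. Let $\zeta$ be a tent function on an interval of length $2\vs s/L^2\le4/L$. As $\delta\to0$ we have $S(1-\delta\zeta)\to2s/\vs$ and $D(1-\delta\zeta)\to\vs s/2$. Thus $\E_s(1-\delta\zeta)\to\vs s=g_0(s)$, and we conclude by \eqref{e:red}.

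\step{Step 3. Necessity.}
Let a regular model reproduce $g_0$, where $g_0(s)=\vs s$ on $[0,2U]$ for some $U>0$. Fix $\ell<U/\vs$. Then $E(\ell,U)\le\vs U<(U^2/\ell)\wedge2L$. We claim that $E_\eps(\ell,U)>E(\ell,U)$ for every $\eps>0$.

Otherwise, take a minimizing sequence $\beta_j$ for the middle expression in \eqref{e:red}. It is bounded in $H^1((0,\ell/\eps))$. It is also eventually bounded away from $0$, because $D(\beta_j)\ge2\rho(\min\beta_j)$. A subsequence converges uniformly, and weakly in $H^1$, to some $\beta$. Since $\omega(1-\cdot)$ and $f^{-2}$ are continuous on $(0,1]$,
\[
\frac{U^2}{\ell+S(\beta)}+D(\beta)\le E(\ell,U).
\]
In particular $\beta\not\equiv1$ and $0<S(\beta)<\infty$. For $s:=US(\beta)/(\ell+S(\beta))\in(0,U)$, the left-hand side equals $(U-s)^2/\ell+\E_s(\beta)$. By \eqref{e:E}, $\beta$ is optimal for $s$. As $g_0'(s)=\vs$, this contradicts Lemma~\ref{l:opt}.
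\end{proof}

\subsection{Irreversible models}

Set $\Xi(b):=\vs^2-b^2$ if $\vs<\infty$, and $\Xi(b):=1+b^2$ if $\vs=\infty$. We consider the following condition at the origin:
\begin{itemize}
\item[(Hp 5)] there is $M>0$ such that $g_0|\sigma'|\le M\,\Xi(\sigma)$ a.e.\ in a right neighbourhood of $0$.
\end{itemize}
It holds if $\sigma$ is $C^1$ on some $(0,\delta)$ and $-\sigma'(s)\sim cs^{q-1}$ as $s\to0$, with $c>0$ and $q>-1$. It also holds if $\vs<\infty$ and $\sigma$ is convex near $0$, since then $s|\sigma'|\le\vs-\sigma$. In particular, all the laws of \cite[Theorems~3.1 and 3.2]{ACF2} satisfy (Hp 5) and condition (b) below.

\begin{theorem}\label{t:irr}
For $g_0\in\CC$ consider the statements:
\begin{itemize}
\item[(a)] $g_0$ is reproduced by a regular irreversible model with non-decreasing $\omega$;
\item[(b)] $\sigma<\vs$ on $(0,\infty)$, and $\sigma$ is Lipschitz on $[\delta,\infty)$ for every $\delta>0$.
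\end{itemize}
Then (a) implies (b). Under (Hp 5), (b) implies (a), and the model can be chosen exact. Without (Hp 5), (b) does not imply (a), even if $\sigma$ is Lipschitz on $(0,\infty)$.
\end{theorem}
\begin{proof}
\step{Step 1. (b) and (Hp 5) imply (a).}
By (b), after enlarging $M$, the inequality in (Hp 5) holds a.e.\ on $(0,\infty)$. Let $q:=-4M$ if $\vs<\infty$ and $q:=4M$ otherwise, and set $w:=\Xi^{1/q}$. This function is increasing, with $w(\vs)=\infty$, and
\[
(\log w(\sigma))'=-\frac{\sigma|\sigma'|}{2M\,\Xi(\sigma)}\ge-\frac{\sigma}{2g_0}\qquad\text{a.e.}
\]
As $\sigma$ is locally Lipschitz, $g_0^{1/2}w(\sigma)$ is non-decreasing. In particular $w(\sigma)\le w(0)(2L/g_0)^{1/2}$, so that $I<\infty$. Proposition~\ref{p:w} and \eqref{e:red} give an exact regular model. It remains to show that $W$ is non-decreasing.

Define a non-decreasing function $Z$ by $Z(g_0(y)):=g_0(y)w(\sigma(y))$. Since $\Xi$ is affine in $b^2$,
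\[
w(B_\theta(\lambda,c))=N_\theta(w(\lambda),w(c)),\qquad N_\theta(x,z):=(x^q\cos^2\theta+z^q\sin^2\theta)^{1/q}.
\]
The mean $N_\theta$ is one-homogeneous and non-decreasing in each argument. The substitution $g_0(y)=\xi g_0(s)$ turns \eqref{e:W} into
\[
W(s)=\frac4\pi\int_0^1\int_0^{\pi/2}N_\theta\Big(Z(g_0(s)),\frac{Z(\xi g_0(s))}\xi\Big)\dd\theta\dd\xi ,
\]
which is non-decreasing in $s$.

\step{Step 2. (a) implies (b).}
Differentiability points of $g_0$ accumulate at $0$, so Lemma~\ref{l:opt} gives $\sigma<\vs$. Let $s<s'$ be two such points, with $\lambda:=\sigma(s)>\lambda':=\sigma(s')$. For $t<1$ set
\[
\Delta(t):=|\{\beta_{s'}<t\}|-|\{\beta_s<t\}|\ge0 .
\]
For $t_\lambda<t<t'<1$, Lemma~\ref{l:opt} and the convexity of $x\mapsto x^{-1/2}$ give
\[
\Delta(t)=\Delta(t')+4\int_t^{t'}\Big(\frac1{k_\lambda}-\frac1{k_{\lambda'}}\Big)\dd\tau\ge2(\lambda^2-\lambda'^2)\int_t^{t'}\frac{\dd\tau}{f^2k_{\lambda'}^3}.
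\]
Let $\nu$ be the non-atomic measure on $[0,1]$ with $\nu((t,1])=\omega(1-t)$. By Fubini's theorem and Lemma~\ref{l:opt},
\[
\int\Delta\dd\nu=\int_\R\big(\omega(1-\beta_{s'})-\omega(1-\beta_s)\big)\dd x=2(g_0(s')-g_0(s))\le2\lambda(s'-s).
\]
We let $t'\to1$ in the lower bound for $\Delta$ and integrate it over $(t_\lambda,1)$ with respect to $\nu$. This yields
\begin{equation}\label{e:K}
(\lambda-\lambda')K(\lambda,\lambda')\le s'-s,\qquad
K(\lambda,\lambda'):=\int_{t_\lambda}^1\frac{\omega(1-t_\lambda)-\omega(1-\tau)}{f^2(\tau)\,k_{\lambda'}^3(\tau)}\dd\tau .
\end{equation}
For $s\ge\delta$ we have $K(\lambda,\lambda')\ge K(\sigma(\delta),0)$. The latter is positive, because $t_{\sigma(\delta)}<1$ and $\omega(0^+)=0$. So $\sigma$ is Lipschitz on a dense subset of $[\delta,\infty)$, and by right-continuity on all of it.

\step{Step 3. A counterexample.}
Let $\lambda_j:=1-4^{-j}$, and let $\sigma$ be continuous, with $\sigma(2^{-j})=\lambda_j$ for $j\ge0$ and $\sigma=0$ on $[1,\infty)$. For $j\ge1$, let it have slope $-1$ on $[2^{-j},2^{-j}+4^{-j}]$ and be affine on $[2^{-j}+4^{-j},2^{-j+1}]$. Then $\sigma$ is non-increasing and $2$-Lipschitz, $\vs=1$, and (b) holds.

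Suppose that (a) holds. By Theorem~\ref{t:unique} we have $a=a_0$, so $\vt\le1$ and $\rho(t_\lambda)=P(\lambda)$. Put $\omega_j:=\omega(1-t_{\lambda_j})$. For $\tau>t_{\lambda_{j+1}}$ the integrand of $K(\lambda_j,\lambda')$ is at least
\[
(\omega_j/\omega_{j+1}-1)\,(1-\lambda'^2)^{-3/2}\,\omega^{1/2}(1-\tau).
\]
Taking $s=2^{-j}$ and $s'\downarrow s$ in \eqref{e:K}, we obtain
\[
(\omega_j/\omega_{j+1}-1)\,P(\lambda_{j+1})\le(1-\lambda_j^2)^{3/2}\le3\cdot8^{-j}.
\]
On the other hand, $\int_b^c\kappa_c\ge\frac1\pi(c^2-b^2)^{1/2}$, and so
\[
P(\lambda_j)\ge\frac1\pi\,2^{-j-1}(\lambda_{j+1}^2-\lambda_j^2)^{1/2}\ge c_3\,4^{-j}
\]
for a constant $c_3>0$. Hence $\omega_j/\omega_{j+1}\le1+O(2^{-j})$ and $\inf_j\omega_j>0$. Since $t_{\lambda_j}\to1$, this contradicts $\omega(0^+)=0$.
\end{proof}

\begin{remark}\normalfont
Take the model of Step 1 and $\ell\ge2I\eps$. Let $s(U)$ be a minimizer in \eqref{e:E}, and put $\beta_0:=1$. Adding the minimality inequalities for two loads gives $(U'-U)(s(U')-s(U))\ge0$. The phase fields $v_U(x):=\beta_{s(U)}((x-\ell/2)/\eps)$ are thus global minimizers of \eqref{e:red}, and they are non-increasing in $U$. Under monotone loading they satisfy the irreversibility constraint and have exactly the cohesive energy $E(\ell,U)$.
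\end{remark}

\subsection{Examples}

\subsubsection{Dugdale's law}
Let $g_0(s)=s\wedge s_0$. Then $a_0(r)=\cos(\pi r/s_0)$, and this is one of infinitely many solutions. No regular model for this law is exact. With $f_0(t)=t/(1-t)$, the law is attainable if and only if $s_0\ge\pi$, and then by a regular model. For $s_0=\pi$, equation \eqref{e:conf} reads $\arccosh\vt^{-1/2}(t)=t-1-\log t$. This gives the smooth potential
\[
\omega(t)=\Big(\frac{2te^t}{1+(1-t)^2e^{2t}}\Big)^2 .
\]

\subsubsection{Exponential softening}
For $\sigma(s)=e^{-s}$ we have $\mu(b)=\frac1\pi\arccosh(1/b)$. With $\vt(t)=t^2$, the only solution is the unbounded potential $\omega(1-t)=\pi^{-2}\arccosh^2(1/t)$ of \cite{FFL}. No regular model with this $\vt$ exists. Nevertheless, Theorem~\ref{t:gamma} gives $\Gamma$-convergence to the exponential law directly, without the second limit used in \cite[Section~3.3.6]{ACF2}.

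\subsubsection{Concave softening}
For $\sigma(s)=(1-s^2)_+$ we have $g_0|\sigma'|\le2(1-\sigma^2)$. A constant multiple of $(1-\vt(t))^{1/8}$ as potential $\omega(1-t)$ therefore yields a regular, exact and irreversible model. So a single energy can describe concave softening with a non-shrinking band, if one allows continuous potentials outside the polynomial family of \cite{Wu17}. For $\sigma(s)=(1-s^2)_+^{1/2}$ there is still an exact regular model. However, $\sigma$ is not Lipschitz at $s=1$, so no regular model with non-decreasing potential is irreversible.

\end{document}
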